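\documentclass[11pt,oneside,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm,a4paper]{geometry}
\usepackage[square]{natbib}
\usepackage[breaklinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\BC}{\mathrm{BC}^{2,1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Grep}{G^{\mathrm{rep}}}
\newcommand{\Gmut}{G^{\mathrm{mut}}}

\begin{document}

\title{\bf\large\MakeUppercase{A short proof of Dirichlet approximation
for Cannings models with mutation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take a neutral population of fixed size with finitely many types,
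exchangeable reproduction and mutation. Gan, R\"ollin and Ross bounded the
distance from its stationary type frequencies to a Dirichlet law, both for
Wright--Fisher reproduction with arbitrary mutation and for Cannings
reproduction with parent independent mutation. We give short, elementary
proofs of these two theorems, and of the exchangeable pairs theorem behind
them, with the same or better constants. The Stein factors come from
evaluating a linear equation at a maximum point of a finite set. The
Cannings bound comes from building one generation out of single
replacements, which avoids all fourth moment calculations for the offspring
vector.
\end{abstract}

\section{Introduction}

A Cannings population \citep{Cannings} has $N$ individuals in each
generation, each carrying one of $K\geq2$ types. Individual $k$ has $V_k$
children, where $V=(V_1,\dots,V_N)$ is exchangeable, has sum $N$, is not
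identically $(1,\dots,1)$, and is drawn afresh in every generation.
Independently of the other children, a child of a type $i$ parent receives
type $j$ with probability $p_{ij}$. Symmetric multinomial $V$ gives the
\emph{Wright--Fisher model}, and a random permutation of $(2,0,1,\dots,1)$
gives the \emph{Moran model}. The type counts form a finite Markov chain,
whose stationary laws are rarely explicit.

\citet*{GRR}, cited below as GRR, bounded the error in replacing such a law
by a Dirichlet distribution. Following the generator approach of
\citet{Barbour}, they solve the Stein equation of the Wright--Fisher
diffusion. This takes semigroup theory, a representation of the transition
function by a death process started from infinity, a coupling, and several
lemmas on differentiability. Their Cannings bound then needs the mixed
moments of $V$ up to order four.

Later work has shortened parts of this argument. \citet{Gan} uses duality
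to bound Stein solutions for monomial test functions. \citet{BG} solve the
Stein equation of the Wright--Fisher chain itself, with parent independent
mutation. Their Stein factors are easy to obtain, but returning to the
continuum requires spline interpolation, and the final constants are not
explicit. They reach the rate $N^{-1}$ for smoother test functions when one
Dirichlet parameter is large enough; we do not pursue that refinement. For
the beta case see \citet{GoldsteinReinert} and \citet{Dobler}, and for the
Dirichlet process see \citet{GanRoss}.

Our proofs use the Stein equation of a continuous time Moran chain. Taking
a finite difference of this equation gives an equation of the same kind
with a killing term, so the Stein factors can be read off at a maximum
point. Bernstein polynomials carry them to the continuum with no loss. The
Moran generator is also the natural object to compare with a Cannings
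generation, since the latter is a sequence of single replacements.

Several ingredients have precedents. Differentiating the Wright--Fisher
equation to control derivatives goes back to \citet{Ethier}.
\citet{CloezDelplancke} derive Stein factors for birth--death processes
from commutation with discrete gradients. The relation between the
diffusion and the Moran chain through sampling is classical; it underlies
the construction of \citet{DK}, which also copies types within an
exchangeable list. Replacing exchangeable variables one at a time is a form
of Lindeberg's method; compare \citet{Chatterjee}. The Taylor expansions in
Section~\ref{sec:pairs} are those of GRR and \citet{Rollin}. No result from
any of these papers is assumed.

\section{Main results}

Put $d=K-1$, let $\|\cdot\|$ be the $\ell_1$-norm on $\IR^d$, and let
$\Delta=\{w\in[0,1]^d:\|w\|\leq1\}$. For $w\in\Delta$ we write
$w_K=1-\|w\|$. Given $a_1,\dots,a_K>0$ with sum $s$, let $Z$ have the
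Dirichlet density on $\Delta$, proportional to $\prod_{i=1}^Kw_i^{a_i-1}$.

The class $\BC$ consists of the $C^2$ functions on $\Delta$ whose second
partial derivatives are Lipschitz. For $k=1,2$, let $|h|_k$ be the largest
supremum norm of a partial derivative of $h$ of order $k$. Let $|h|_3$ be
the largest Lipschitz constant, with respect to $\|\cdot\|$, of a second
partial derivative; this is $|h|_{2,1}$ in GRR. For smooth $h$ it equals
the largest supremum norm of a third partial derivative.

Each of the three theorems below concerns a random $W\in\Delta$ and asserts
that
\begin{equation}\label{smooth}
|\IE h(W)-\IE h(Z)|\leq\frac{|h|_1}{s}A_1+\frac{|h|_2}{2(s+1)}A_2
+\frac{|h|_3}{18(s+2)}A_3\qquad\text{for all }h\in\BC,
\end{equation}
and that, for a constant $C$ depending only on $a=(a_1,\dots,a_K)$,
\begin{equation}\label{convex}
\sup_{A}|\IP[W\in A]-\IP[Z\in A]|\leq C(A_1+A_2+A_3)^{\theta/(3+\theta)},
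\qquad\theta=\min\{1,a_1,\dots,a_K\},
\end{equation}
where $A$ ranges over the convex Borel subsets of $\IR^d$. GRR state
\eqref{convex} with $\theta/(\theta+\sum_i(1-a_i)_+)$ in place of $\theta$.
The denominator here is at least one and the left side of \eqref{convex} is
at most one, so \eqref{convex} implies their version.

In the population models, $X$ is a stationary vector of counts of the first
$d$ types, and $W=X/N$.

\subsection{Wright--Fisher model with arbitrary mutation}

\begin{theorem}[GRR]\label{thm:WF}
In the Wright--Fisher model, take any $a_1,\dots,a_K>0$ and set
\[
\tau=\sum_{1\leq i\neq j\leq K}\Bigl|p_{ij}-\frac{a_j}{2N}\Bigr|,\qquad
\mu=\sum_{1\leq i\neq j\leq K}p_{ij}.
\]
Then \eqref{smooth} and \eqref{convex} hold with
\[
A_1=2N(K+1)\tau,\qquad A_2=NK^2\mu^2+2K\mu,\qquad
A_3=8NK^3\mu^3+\frac{16\sqrt2K^3}{N^{1/2}}.
\]
\end{theorem}

\subsection{Cannings model with parent independent mutation}

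The relevant offspring moments are
\[
\alpha=\IE[V_1(V_1-1)],\quad\beta=\IE[V_1(V_1-1)(V_1-2)],\quad
\gamma=\IE[V_1(V_1-1)V_2(V_2-1)].
\]

\begin{theorem}[GRR]\label{thm:C}
In a Cannings model with $N\geq4$, suppose that $p_{ij}=\pi_j>0$ whenever
$i\neq j$. Set $a_i=2(N-1)\pi_i/\alpha$, $\sigma=\sum_{i=1}^K\pi_i$ and
$\eta=N\sigma/\alpha$. Then \eqref{smooth} and \eqref{convex} hold with
$A_1=0$ and
\begin{align*}
A_2&=\Bigl(\frac\alpha N\Bigr)^2\eta^2K^2
+\frac\alpha N\bigl(\eta^2(K^2+1)+2\eta K^2\bigr)+\frac{3\eta K}N,\\
A_3&=2K^3\Bigl(1+\eta\sqrt{\frac\alpha N}+\sqrt{\frac\eta N}\Bigr)
\biggl(\eta\Bigl(\frac\alpha N\Bigr)^{\frac34}
+\Bigl(\frac{12\beta+24\gamma}{\alpha N}\Bigr)^{\frac14}
+\frac1{\sqrt N}\Bigl(\frac{3\eta^2\alpha+\eta}N\Bigr)^{\frac14}\biggr)^2.
\end{align*}
\end{theorem}

\begin{remark}
We prove the theorem with the smaller quantities
\begin{equation}\label{sharp}
A_2^*=\frac{ds}N+\frac{(K^2-1)s\sigma}2,\qquad
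A_3^*=12\sqrt{\frac{d\gamma}{\alpha N}}+\frac{16\beta}{\alpha N}.
\end{equation}
For the Moran model $A_3^*=0$, so only $|h|_2$ enters the bound.
\end{remark}

\begin{remark}
The last lemma in the arXiv version of GRR bounds the fourth moment of the
change in a type count under reproduction by a linear combination of
$\beta$, $\gamma$ and $\IE[V_1(V_1-1)(V_1-2)(V_1-3)]$. These all vanish for
the Moran model, although the counts do change, so a term is missing there.
Our proof does not use that moment, and shows that the theorem is correct
as stated.
\end{remark}

\subsection{Exchangeable pairs for the Dirichlet distribution}

Write $c_{ij}(w)=w_i(\delta_{ij}-w_j)$.

\begin{theorem}[GRR]\label{thm:pair}
Let $W,W'$ be random points of $\Delta$, and put $D=W'-W$. Suppose that
\begin{equation}\label{linear}
\IE[D\mid W]=\Lambda\bigl((a_1,\dots,a_d)-sW\bigr)+R
\end{equation}
for an invertible matrix $\Lambda$ and a random vector $R$. With all
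indices running from $1$ to $d$, let
\begin{gather*}
A_1=\sum_{i,m}|(\Lambda^{-1})_{im}|\,\IE|R_m|,\qquad
A_3=\sum_{i,m}|(\Lambda^{-1})_{im}|\,\IE\bigl[|D_m|\,\|D\|^2\bigr],\\
A_2=\sum_{i,j,m}|(\Lambda^{-1})_{im}|\,
\IE\bigl|\Lambda_{mi}c_{ij}(W)-\tfrac12\IE[D_mD_j\mid W]\bigr|.
\end{gather*}
If $(W,W')$ is exchangeable, then \eqref{smooth}, with $6$ in place of
$18$, and \eqref{convex} hold. If $\Lambda$ is a multiple of the identity
and $W,W'$ have the same law, then both hold as written.
\end{theorem}

Section~\ref{sec:stein} obtains the Stein factors, proves
Theorem~\ref{thm:pair}, and shows that \eqref{smooth} always implies
\eqref{convex}. Theorems~\ref{thm:WF} and~\ref{thm:C} are proved in
Sections~\ref{sec:WF} and~\ref{sec:C}.

\section{Stein's method for the Dirichlet distribution}\label{sec:stein}

\subsection{Two Stein operators}

Let $e_1,\dots,e_d$ be the unit vectors of $\IR^d$, and put $e_K=0$. Let
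$S_n=n\Delta\cap\IZ^d$, and write $x_K=n-\|x\|$ for $x\in S_n$. The
generators of the Wright--Fisher diffusion and of the Moran chain on $S_n$
are, in our time scale,
\begin{align*}
L_af(w)&=\sum_{i,j=1}^dc_{ij}(w)\partial_i\partial_jf(w)
+\sum_{i=1}^d(a_i-sw_i)\partial_if(w),\\
G_{n,a}g(x)&=\sum_{i,j=1}^Kx_j(x_i+a_i)\bigl(g(x+e_i-e_j)-g(x)\bigr),
\end{align*}
where terms with $x_j=0$ are omitted. We apply $L_a$ only to polynomials.

For $g:S_n\to\IR$, define the Bernstein polynomial
\[
B_ng(w)=\sum_{x\in S_n}g(x)\varphi_x(w),\qquad
\varphi_x(w)=n!\prod_{i=1}^K\frac{w_i^{x_i}}{x_i!}.
\]
The $\varphi_x$ are multinomial probabilities and are linearly independent,
so $B_n$ is an injective averaging operator. For $k\leq d$, define
$\nabla_kg(x)=g(x+e_k)-g(x)$ on $S_{n-1}$. Termwise differentiation gives
\begin{equation}\label{dB}
\partial_kB_ng=nB_{n-1}\nabla_kg.
\end{equation}

\begin{lemma}\label{lem:comm}
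Let $g:S_n\to\IR$.
\begin{enumerate}
\item[(i)] We have $L_aB_ng=B_nG_{n,a}g$, and this polynomial has mean zero
at $Z$.
\item[(ii)] Let $n\geq1$ and $k\leq d$, and obtain $a'$ from $a$ by adding
one to both $a_k$ and $a_K$. Then
$\nabla_kG_{n,a}g=(G_{n-1,a'}-s)\nabla_kg$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\sum_{j=1}^Kc_{ij}(w)=0$ and $\sum_{i=1}^K(a_i-sw_i)=0$, the
chain rule lets us compute $L_a$ by treating $w_1,\dots,w_K$ as independent
variables and extending its sums to $K$. Thus
\begin{equation}\label{basis}
L_a\varphi_x=\sum_{i=1}^Kx_i(x_i-1+a_i)\frac{\varphi_x}{w_i}
-n(n-1+s)\varphi_x.
\end{equation}
The Dirichlet integral gives
$(x_i-1+a_i)\IE[\varphi_x(Z)/Z_i]=(n-1+s)\IE\varphi_x(Z)$ when $x_i\geq1$,
so $\IE L_a\varphi_x(Z)=0$.

Now multiply the sum in \eqref{basis} by $\sum_{j=1}^Kw_j=1$. If $i\neq j$,
$x_i\geq1$ and $y=x-e_i+e_j$, then
\[
x_i(x_i-1+a_i)\frac{w_j}{w_i}\varphi_x=y_j(y_i+a_i)\varphi_y.
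\]
Hence $L_a\varphi_x=\sum_yQ(y,x)\varphi_y$ for a matrix $Q$ that agrees
with $G_{n,a}$ off the diagonal. The rows of $Q$ sum to zero, because
$\sum_x\varphi_x=1$ and $L_a1=0$. So $Q=G_{n,a}$, which proves (i).

(ii) For a polynomial $f$, the product rule gives
\[
\partial_kL_af=\Bigl(L_a+\partial_k-2\sum_{j=1}^dw_j\partial_j-s\Bigr)
\partial_kf=(L_{a'}-s)\partial_kf.
\]
Take $f=B_ng$, apply (i) and \eqref{dB} to both sides, and cancel
$nB_{n-1}$.
\end{proof}

\subsection{Bounds on the Stein solution}

Let $[g]_k$ be the maximum of $|\nabla_{i_1}\cdots\nabla_{i_k}g(x)|$ over
all indices and all $x\in S_{n-k}$. For $h\in\BC$, put $h_n(x)=h(x/n)$.
Writing first and second differences as integrals of derivatives, we get
$[h_n]_k\leq n^{-k}|h|_k$ for $k=1,2,3$.

\begin{theorem}\label{thm:factors}
For $h\in\BC$ and $n\geq4$, there is $g:S_n\to\IR$ with
\begin{equation}\label{stein}
G_{n,a}g=h_n-\IE B_nh_n(Z),
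\end{equation}
and it satisfies
\begin{equation}\label{factors}
|B_ng|_k\leq n^k[g]_k\leq\frac{|h|_k}{k(s+k-1)},\qquad k=1,2,3.
\end{equation}
\end{theorem}

\begin{proof}
The finite generator $G_{n,a}$ is irreducible, so its kernel consists of
the constants and its range has codimension one. By
Lemma~\ref{lem:comm}(i), that range is $\{u:\IE B_nu(Z)=0\}$. Thus
\eqref{stein} has a solution.

Let $u=\pm\nabla_{i_1}\cdots\nabla_{i_k}g$, and apply
Lemma~\ref{lem:comm}(ii) to \eqref{stein} $k$ times. Each application
raises the sum of the parameters by two, and
$s+(s+2)+\dots+(s+2k-2)=k(s+k-1)$. Therefore
\[
k(s+k-1)u=G^*u\mp\nabla_{i_1}\cdots\nabla_{i_k}h_n,
\]
where $G^*$ is a Moran generator on $S_{n-k}$. At a point where $u$ is
largest we have $G^*u\leq0$, so $k(s+k-1)\max u\leq n^{-k}|h|_k$. This is
the second inequality of \eqref{factors}. The first follows from
\eqref{dB}.
\end{proof}

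To pass from $B_nh_n$ to $h$, expand $h$ to first order about the mean $w$
of the scaled multinomial vector and use $\|y\|^2\leq d\sum_iy_i^2$. This
gives
\begin{equation}\label{bern}
|B_nh_n(w)-h(w)|\leq\frac{d|h|_2}{2n}\sum_{i=1}^dw_i(1-w_i).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:pair}}\label{sec:pairs}

Let $f$ be a polynomial. In the exchangeable case, antisymmetry gives
\[
\tfrac12\IE\sum_{i=1}^d(\Lambda^{-1}D)_i
\bigl(\partial_if(W')+\partial_if(W)\bigr)=0.
\]
If $\Lambda=\lambda I$ and the laws agree, we use
$\lambda^{-1}\IE[f(W')-f(W)]=0$ instead. Taylor expansion about $W$ turns
either identity into
\[
\biggl|\IE\sum_{i=1}^d(\Lambda^{-1}D)_i\Bigl(\partial_if(W)
+\frac12\sum_{j=1}^dD_j\partial_i\partial_jf(W)\Bigr)\biggr|
\leq\kappa|f|_3A_3,
\]
with $\kappa=1/4$ in the first case and $\kappa=1/6$ in the second.
Subtract the expectation on the left from $\IE L_af(W)$ and condition on
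$W$. By \eqref{linear} and $\sum_m(\Lambda^{-1})_{im}\Lambda_{mi}=1$,
\[
|\IE L_af(W)|\leq|f|_1A_1+|f|_2A_2+\kappa|f|_3A_3.
\]
Now take $f=B_ng$, with $g$ from Theorem~\ref{thm:factors}. By
Lemma~\ref{lem:comm}(i), the left side is
$|\IE B_nh_n(W)-\IE B_nh_n(Z)|$, which tends to $|\IE h(W)-\IE h(Z)|$ by
\eqref{bern}. On the right side apply \eqref{factors}, which is uniform in
$n$. This proves \eqref{smooth}, with $12$ in place of $18$ in the first
case. The next lemma gives \eqref{convex}.\qed

\subsection{Convex sets}

\begin{lemma}\label{lem:convex}
For any random $W\in\Delta$, \eqref{smooth} implies \eqref{convex}.
\end{lemma}

\begin{proof}
Put $\delta=A_1+A_2+A_3$; we may assume $0<\delta\leq1$. Let
$\eps=\delta^{1/(3+\theta)}$ and $J=[-\eps,\eps]^d$, and let $U$ have a
fixed smooth density supported in $[-1,1]^d$. For convex $F$, the function
$h(w)=\IP[w+\eps U\in F+J]$ satisfies $1_F\leq h\leq1_{F+2J}$ and
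$|h|_k\leq C\eps^{-k}$. Given a convex set $A$, put $A^+=A+2J$ and
$A^-=\{w:w+2J\subset A\}$. Applying \eqref{smooth} with $F=A$ and with
$F=A^-$, we get
\[
|\IP[W\in A]-\IP[Z\in A]|\leq C\delta\eps^{-3}+\IP[Z\in A^+\setminus A^-].
\]
Since $\delta\eps^{-3}=\eps^\theta$, it remains to bound the last
probability by $C\eps^\theta$.

The cube $2J$ is the sum of the segments $[-2\eps,2\eps]e_i$, $i\leq d$. We
can therefore pass from $A$ to $A^+$, or to $A^-$, by enlarging or
shrinking in one coordinate direction at a time, and all the intermediate
sets are convex. So $A^+\setminus A^-$ is a union of $2d$ sets with the
following property: for some $i$, every section parallel to $e_i$ is
covered by two intervals of length $2\eps$.

Fix such a set, and let $T=Z_i+Z_K$. Given $(Z_j)_{j\neq i,K}$, the ratio
$Z_i/T$ has the $\mathrm{Beta}(a_i,a_K)$ law. Its density is at most
$C(t^{\theta-1}+(1-t)^{\theta-1})$, so it gives mass at most $C\ell^\theta$
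to an interval of length $\ell$. The set thus has probability at most
$C\eps^\theta\,\IE T^{-\theta}$. This expectation is finite: either $T=1$,
or $T$ is beta distributed with first parameter $a_i+a_K>\theta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:WF}: Wright--Fisher model}\label{sec:WF}

Let $W'$ be the frequencies one generation after $W$, so that $W$ and $W'$
have the same law. Given $W$, the vector $NW'$ is multinomial with
probabilities $q_j=\sum_{i=1}^KW_ip_{ij}$. Put $b=q-W\in\IR^d$. Then
\[
b_j=\sum_{i\neq j}(W_ip_{ij}-W_jp_{ji}),\qquad
\frac{a_j-sW_j}{2N}=\sum_{i\neq j}
\Bigl(W_i\frac{a_j}{2N}-W_j\frac{a_i}{2N}\Bigr),
\]
with $i$ ranging up to $K$. Hence \eqref{linear} holds with
$\Lambda=I/(2N)$ and $\|R\|\leq2\tau$. Also $\|b\|\leq2\mu$, and
$\|b\|\leq\mu$ if $K=2$, so in all cases $\|b\|\leq2K\mu/3$. We bound the
three terms of Theorem~\ref{thm:pair} in turn.

The first is $2N\IE\|R\|\leq4N\tau$. For the second, use
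\[
N\IE[D_iD_j\mid W]=c_{ij}(q)+Nb_ib_j,\qquad
c_{ij}(q)-c_{ij}(W)=\delta_{ij}b_i-b_iq_j-W_ib_j.
\]
These bound it by $\IE[3\|b\|+N\|b\|^2]\leq2K\mu+NK^2\mu^2$. For the third,
a binomial variable with $N$ trials has fourth central moment at most
$3N^2/16+N/4\leq N^2$. Thus $\IE|W_i'-q_i|^3\leq N^{-3/2}$, and
\[
2N\IE\|D\|^3\leq8N\,\IE\bigl[\|b\|^3+\|W'-q\|^3\bigr]
\leq8NK^3\mu^3+8K^3N^{-1/2}.
\]
Each of these bounds is at most the corresponding $A_i$ of
Theorem~\ref{thm:WF}.\qed

\section{Proof of Theorem~\ref{thm:C}: Cannings model}\label{sec:C}

Put $\lambda=\alpha/(2(N-1))$, so that $\lambda a_i=\pi_i$ and
$\lambda s=\sigma$. Identify type $i$ with the vector $e_i$, and list the
stationary population in uniformly random order. This gives exchangeable
types $\xi_1,\dots,\xi_N$ with sum $X$. With $V$ independent of them, the
children have counts $M=\sum_kV_k\xi_k$ before mutation. Let $X'$ be their
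counts after mutation; it has the law of $X$.

Write $G_{N,a}=\Grep+\Gmut$, where the two parts have rates $x_jx_i$ and
$x_ja_i$. We compare reproduction with $\lambda\Grep$ and mutation with
$\lambda\Gmut$, for an arbitrary $g:S_N\to\IR$. Two facts will be used in
both comparisons. First, for a type $u$,
\begin{equation}\label{affine}
g(z+u)=g(z)+u\cdot\nabla g(z),\qquad\nabla=(\nabla_1,\dots,\nabla_d).
\end{equation}
Second, the $k$th differences of $g$ are Lipschitz with constant
$[g]_{k+1}$. Indeed, two points $z,z'\in S_{N-k}$ are joined within
$S_{N-k}$ by a lattice path of length $\|z-z'\|$ through their
coordinatewise minimum.

\begin{lemma}\label{lem:rep}
We have
\[
\bigl|\IE g(M)-\IE g(X)-\lambda\IE\Grep g(X)\bigr|
\leq N[g]_3\Bigl(\sqrt{dN\alpha\gamma}+\tfrac43\beta\Bigr).
\]
\end{lemma}

\begin{proof}
For types $u,v$ and $z\in S_{N-2}$, let
\[
H_{uv}(z)=g(z+2u)-2g(z+u+v)+g(z+2v)=\bigl((u-v)\cdot\nabla\bigr)^2g(z).
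\]
As $\|u-v\|\leq2$, this function of $z$ is Lipschitz with constant
$4[g]_3$. We have
$\Grep g(X)=\sum_{l\neq l'}(g(X+\xi_l-\xi_{l'})-g(X))$. Pairing $(l,l')$
with $(l',l)$ gives
\begin{equation}\label{hbar}
\lambda\IE\Grep g(X)=\lambda\binom N2\bar H=\frac{N\alpha}4\bar H,\qquad
\bar H=\IE H_{\xi_1\xi_2}(X-\xi_1-\xi_2).
\end{equation}

Condition on $V$. Cut the list of individuals into consecutive blocks of
sizes $V_1,\dots,V_N$, and call the first member of a nonempty block its
leader. Overwrite the type of every other individual by that of its leader,
one individual at a time and in order. By exchangeability, the final counts
have the law of $M$.

Consider the $m$th replacement in block $k$, where $1\leq m<V_k$. Let $u$
be the type of the leader and $v$ the type being overwritten. The counts
change from $y+mu+v$ to $y+(m+1)u$, where $y$ is a function of the original
types of individuals other than these two. So $(y,u,v)$ has the law of
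$(y,v,u)$, and the expected change in $g$ is
\begin{multline}\label{step}
\tfrac12\IE\bigl[g(y+(m+1)u)-g(y+mu+v)-g(y+u+mv)+g(y+(m+1)v)\bigr]\\
=\frac12\sum_{r=0}^{m-1}\IE H_{uv}\bigl(y+ru+(m-1-r)v\bigr),
\end{multline}
by telescoping. Let $F_k$ be the change in the counts caused by the first
$k-1$ blocks. Then $X-u-v$ equals $y-F_k$ plus the $m-1$ types already
overwritten in block $k$. Each argument of $H_{uv}$ in \eqref{step}
therefore lies within $\|F_k\|+2(m-1)$ of $X-u-v$. Moreover,
$\IE H_{uv}(X-u-v)=\bar H$.

To bound $F_k$, write it as $\sum_lt_l\xi_l$. In a nonempty block $j<k$,
the leader has coefficient $V_j-1$ and the other members have coefficient
$-1$. Hence $\sum_lt_l=0$ and $\sum_lt_l^2=T_k:=\sum_{j<k}V_j(V_j-1)$. By
exchangeability,
\[
\IE\|F_k\|^2\leq d\,\IE[F_k\cdot F_k]
=dT_k\,\IE[\xi_1\cdot\xi_1-\xi_1\cdot\xi_2]\leq dT_k.
\]
So \eqref{step} differs from $m\bar H/2$ by at most
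$2m[g]_3(\sqrt{dT_k}+2(m-1))$. Summing over $m$ and $k$,
\begin{multline*}
\biggl|\IE[g(M)\mid V]-\IE g(X)-\frac{\bar H}4\sum_kV_k(V_k-1)\biggr|\\
\leq[g]_3\sum_k\Bigl(V_k(V_k-1)\sqrt{dT_k}
+\tfrac43V_k(V_k-1)(V_k-2)\Bigr).
\end{multline*}
Finally, average over $V$ and use \eqref{hbar}. By Cauchy--Schwarz,
\[
\IE\bigl[V_k(V_k-1)\sqrt{T_k}\bigr]
\leq\sqrt{\alpha\,\IE[V_k(V_k-1)T_k]}\leq\sqrt{\alpha N\gamma}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mut}
We have
\[
\bigl|\IE g(X')-\IE g(M)-\lambda\IE\Gmut g(X')\bigr|
\leq\tfrac12(K^2-1)N^2\sigma^2[g]_2.
\]
\end{lemma}

\begin{proof}
Let $\zeta_l$ and $\zeta_l'$ be the types of child $l$ before and after
mutation, and put $b(u)=\sum_{i=1}^K\pi_i(e_i-u)$. Given
$\zeta=(\zeta_1,\dots,\zeta_N)$, the $\zeta_l'$ are independent, and
\[
\IE[\zeta_l'-\zeta_l\mid\zeta]=b(\zeta_l),\qquad
\IE[b(\zeta_l')\mid\zeta]=(1-\sigma)b(\zeta_l),\qquad
\|b(\zeta_l)\|\leq\IE\bigl[\|\zeta_l'-\zeta_l\|\bigm|\zeta\bigr]\leq d\sigma.
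\]
The vectors $U_l=\sum_{m<l}\zeta_m'+\sum_{m>l}\zeta_m$ and
$U_l'=X'-\zeta_l'$ are conditionally independent of $\zeta_l'$. Mutating
the children one at a time and using \eqref{affine}, we find
\[
\IE g(X')-\IE g(M)=\sum_l\IE[b(\zeta_l)\cdot\nabla g(U_l)].
\]
Again by \eqref{affine},
\[
\lambda\IE\Gmut g(X')=\sum_l\IE[b(\zeta_l')\cdot\nabla g(U_l')]
=(1-\sigma)\sum_l\IE[b(\zeta_l)\cdot\nabla g(U_l')].
\]
Since $\IE V_k=1$, stationarity gives $\sum_l\IE b(\zeta_l)=\IE X'-\IE M=0$.
The difference of the last two displays can thus be written as
\[
\sum_l\IE\bigl[b(\zeta_l)\cdot(\nabla g(U_l)-\nabla g(U_l'))\bigr]
+\sigma\sum_l\IE\bigl[b(\zeta_l)\cdot(\nabla g(U_l')-\nabla g(0))\bigr].
\]
As $\IE\|U_l-U_l'\|\leq(N-l)d\sigma$ and $\|U_l'\|\leq N$, its absolute
value is at most $(d^2/2+d)N^2\sigma^2[g]_2$. It remains to note that
$d^2+2d=K^2-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
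Take $g$ from Theorem~\ref{thm:factors} with $n=N$. Add the estimates of
Lemmas~\ref{lem:rep} and~\ref{lem:mut}, recall that $X'$ has the law of
$X$, and divide by $\lambda$. Using \eqref{stein}, \eqref{factors},
$\sigma/\lambda=s$ and $1/\lambda\leq2N/\alpha$, we obtain
\[
|\IE h(W)-\IE B_Nh_N(Z)|=|\IE G_{N,a}g(X)|
\leq\frac{|h|_2}{2(s+1)}\cdot\frac{(K^2-1)s\sigma}2
+\frac{|h|_3}{18(s+2)}A_3^*.
\]
Since $\IE[Z_i(1-Z_i)]\leq a_i/(s+1)$, inequality \eqref{bern} gives
\[
|\IE B_Nh_N(Z)-\IE h(Z)|\leq\frac{|h|_2}{2(s+1)}\cdot\frac{ds}N.
\]
Together these prove \eqref{smooth} with $A_1=0$ and the quantities in
\eqref{sharp}.

We finish by comparing constants. From $s\leq2\eta$ and
$\sigma=\eta\alpha/N$, we get
$A_2^*\leq2\eta K/N+\eta^2K^2\alpha/N\leq A_2$. Put
$\rho=(12\beta+24\gamma)/(\alpha N)$. Since $\beta\leq\alpha N$, we have
$\beta/(\alpha N)\leq\sqrt{\beta/(\alpha N)}\leq\sqrt{\rho/12}$, and so
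\[
A_3^*\leq(\sqrt{6d}+5)\sqrt\rho\leq2K^3\sqrt\rho\leq A_3.
\]
Lemma~\ref{lem:convex} now gives \eqref{convex}.
\end{proof}

\end{document}
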